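\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{note}{Remark}
\newcommand{\PP}{{\sf P}}
\newcommand{\EE}{{\sf E}}

\begin{document}
\title{On $r$-choosability of random hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find the asymptotic threshold for $r$-choosability of the random $k$-uniform hypergraph $H(n,k,p)$ with large $k$, for every number of colors $r\ge 2$. Let $p=dn/\binom nk$. We prove that if $k\ge k_0(\varepsilon)$ and
$$
d\le(1-\varepsilon)\,r^{k-1}\ln r,
$$
then $H(n,k,p)$ is $r$-choosable with probability tending to 1. At $d=r^{k-1}\ln r$ it is not even $r$-colorable. For $r\le k^{1/4}$ one can take $\varepsilon=e^{-k/50}$. In this range the choice number is therefore \emph{equal} to the chromatic number, except possibly for an exponentially small proportion of densities. For a fixed number of colors, earlier bounds missed the threshold by a factor of order at least $k$. The main step shows that, almost up to the colorability threshold, a proper coloring survives when an adversary forbids additional color patterns on $n$ edges.
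\end{abstract}

\textbf{Keywords:} \emph{random hypergraph, list coloring, choice number, second moment method, resilience.}

\section{Introduction and history of the problem}

\subsection{Main definitions}

A vertex coloring of a hypergraph $H=(V,E)$ is \emph{proper} if no edge is monochromatic. The \emph{chromatic number} $\chi(H)$ is the least number of colors in such a coloring. A vertex set is \emph{independent} if it contains no edge. The hypergraph is \emph{$r$-choosable} if, whenever each vertex $v$ is given a list $L(v)$ of $r$ colors, some proper coloring takes the color of every $v$ from $L(v)$. The least such $r$ is the \emph{choice number} $ch(H)$, introduced for graphs in \cite{Vizing,ERT}. Equal lists show that $ch(H)\ge\chi(H)$.

In the binomial model $H(n,k,p)$ every $k$-subset of $[n]=\{1,\dots,n\}$ is an edge with probability $p$, independently of the others. Throughout the paper
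$$
p=d\,\frac{n}{\binom nk},\qquad d_r=r^{k-1}\ln r,
$$
and $d>0$ is called the \emph{density}. The parameters $k,r,d$ are fixed and $n\to\infty$. An event holds \emph{w.h.p.} if its probability tends to 1.

\subsection{Previous results}

The threshold for $r$-colorability is known very precisely. A first moment calculation (see \cite{DFG}) gives
\begin{equation}\label{upper}
\mbox{if } d\ge d_r,\mbox{ then w.h.p. }\chi(H(n,k,p))>r.
\end{equation}
Asymptotically matching lower bounds were proved by Achlioptas and Moore \cite{AM} for $r=2$ and by Dyer, Frieze and Greenhill \cite{DFG} in general. They were refined by Ayre, Coja-Oghlan and Greenhill \cite{ACG}. Zakharov \cite{Zakh} recently showed that a limiting threshold density exists for $r=2$.

For choosability the picture depends on the number of colors. Suppose first that $k$ is fixed and $r$ is sufficiently large in terms of $k$. Krivelevich and Vu \cite{KV} obtained $r$-choosability for $d\le(1-\varepsilon)d_r/k$, and conjectured that $ch=(1+o(1))\chi$ as the density grows. The theorem of Dhawan, Methuku and Vo \cite{DMV} on uncrowded hypergraphs corresponds to the same density $d_r/k$. Wang and Zeng \cite{WZ} proved $ch=(1+o(1))\chi$ for random graphs and outlined an extension to hypergraphs. They also recall a suggestion of Alon, Krivelevich and Sudakov \cite{AKS}: for random graphs the two parameters might be exactly equal.

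These results say nothing about a fixed number of colors, such as $r=2$. When $k$ is large, one extra color multiplies the threshold by a factor exponential in $k$, so approximate information about $ch$ does not locate the threshold. Kupavskii and Shabanov \cite{KS} asked what can be said when $r$ is at most polynomial in $k$. For parameters growing suitably with $n$, they proved $r$-choosability when
$$
d\le\tfrac12\,r^{k-1}k^{-1-\varphi(k)},\qquad \varphi(k)=\Theta\Big(\sqrt{\tfrac{\ln\ln k}{\ln k}}\Big).
$$
Kozik and Shabanov \cite{KoSh} later showed that simple $k$-uniform hypergraphs with edge degrees at most $ckr^{k-1}$ are $r$-choosable. This corresponds to a density of order $r^{k-1}/k$, which is still a factor of order $k\ln r$ below (\ref{upper}).

\section{New results}

\subsection{Main result}

We close this gap for all $r$ simultaneously.

\begin{theorem}\label{main}
1) There is $k_0$ such that if $k\ge k_0$, $2\le r\le k^{1/4}$ and
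$$
d\le\big(1-e^{-k/50}\big)\,r^{k-1}\ln r,
$$
then w.h.p. $H(n,k,p)$ is $r$-choosable.

2) For every $\varepsilon>0$ there is $k_0(\varepsilon)$ such that if $k\ge k_0(\varepsilon)$, $r\ge2$ and
$$
d\le(1-\varepsilon)\,r^{k-1}\ln r,
$$
then w.h.p. $H(n,k,p)$ is $r$-choosable.
\end{theorem}

Together with (\ref{upper}) this determines the choice number exactly.

\begin{corollary}\label{cor}
If $k\ge k_0$, $2\le r\le k^{1/4}$ and $d_{r-1}\le d\le(1-e^{-k/50})d_r$, then w.h.p.
$$
ch(H(n,k,p))=\chi(H(n,k,p))=r.
$$
\end{corollary}

Since $d_{r-1}/d_r\le e^{-(k-1)/r}$, the corollary covers all but a proportion $2e^{-k/50}$ of each interval $(d_{r-1},d_r)$ in its range. In the same way, for any constant $C$ and all $r\le Ck$, the second part of Theorem \ref{main} gives $ch=\chi$ outside a proportion of $(d_{r-1},d_r)$ that tends to 0 as $k\to\infty$. We do not decide whether equality persists in the exceptional windows. We also do not treat small $k$, or parameters growing with $n$.

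\subsection{Colorings with forbidden patterns}

Theorem \ref{main} does not follow from a union bound over list assignments. There are exponentially many of them, while for equal lists a small subhypergraph already prevents a coloring with probability $n^{-O(1)}$. The hardest assignments are those in which almost all lists coincide. We handle them by the following resilience theorem. A \emph{pattern} on an edge $e$ is a map $e\to[r]$.

\begin{theorem}\label{resil}
Let $k\ge k_0$, $2\le r\le k^{1/4}$ and $d\le(1-e^{-k/50})d_r$. Then w.h.p. $H(n,k,p)$ has the following property. For every set $X$ of at most $n$ edges, and every choice of a family $F_e$ of at most $r$ patterns on each $e\in X$, there is a proper coloring $\sigma:[n]\to[r]$ with $\sigma|_e\notin F_e$ for all $e\in X$.
\end{theorem}

Here $X$ and the families $F_e$ may be chosen after seeing the hypergraph. We need two more statements. The first is a weighted relative of the completion lemma of \cite{KV}. For a list assignment, $S_c$ denotes the set of vertices whose lists contain the color $c$. Put
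$$
\kappa=(kr)^{-10/k}.
$$

\begin{lemma}\label{sparse}
Let $k\ge k_0$, $r\ge2$, $d\le d_r$, and fix a finite set ${\cal Q}\subset(0,r^{-1/2}]$. W.h.p. the following holds. Let the vertices of a set $U\subseteq[n]$ have lists of size at most $r$, and let the colors have weights $q_c\in\cal Q$ such that
$$
\sum_{c\in L(v)}q_c\ge1\ \mbox{ for all }v\in U,\qquad q_c|S_c|\le\frac{\kappa n}r\ \mbox{ for all }c.
$$
Then the subhypergraph induced on $U$ has a proper coloring from these lists.
\end{lemma}

\begin{lemma}\label{indep}
Let $0<\varepsilon<1/2$, $k\ge k_0(\varepsilon)$, $r>k^{1/4}$ and $d\le(1-\varepsilon)d_r$. W.h.p. every set of at least $r^{-\varepsilon/10}n$ vertices contains an independent set of size at least $\big(1+\frac{\varepsilon}{10k}\big)\frac nr$.
\end{lemma}

In the next paragraph we deduce Theorem \ref{main} from these three statements. Section 3 proves Theorem \ref{resil}, and Section 4 proves the lemmas. All inequalities below are claimed for sufficiently large $k$ and, given $k,r,d$, sufficiently large $n$.

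\subsection{Proof of Theorem \ref{main}}

\textbf{Few colors: $r\le k^{1/4}$.} A set of at most $n/(2r)$ vertices contains at most $2^{-k}n$ edges in expectation, so it contains more than $n$ edges with probability at most $(e2^{-k})^n$. Thus w.h.p. no such set contains more than $n$ edges. Assume this, together with the conclusions of Theorem \ref{resil} and of Lemma \ref{sparse} for ${\cal Q}=\{\kappa/r,\ \kappa(1+\delta)/r\}$, where
$$
\delta=r\Big(\frac1\kappa-1\Big)\le\frac{11r\ln(kr)}k\le\frac1{2r^2}.
$$
Take any lists of size $r$. Call a color \emph{popular} if $|S_c|>(1-\delta)n$.

Suppose there are fewer than $r$ popular colors. Give them weight $\kappa/r$, and give all other colors weight $\kappa(1+\delta)/r$. Every list contains an unpopular color, so its total weight is at least $\kappa(1+\delta/r)=1$. Also $q_c|S_c|\le\kappa n/r$ for every $c$. Lemma \ref{sparse} gives a proper coloring.

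Otherwise we may assume that the colors $1,\dots,r$ are popular. The set $W=\{v:L(v)\ne[r]\}$ has at most $r\delta n\le n/(2r)$ vertices, so the set $X$ of edges inside $W$ has size at most $n$. For every $v$ choose a bijection $\phi_v:[r]\to L(v)$ that fixes each element of $[r]\cap L(v)$. For $e\in X$ let
$$
F_e=\Big\{(\phi_v^{-1}(c))_{v\in e}:\ c\in\bigcap_{v\in e}L(v)\Big\}.
$$
Take $\sigma$ from Theorem \ref{resil} and give $v$ the color $\phi_v(\sigma(v))$. No edge of $X$ is monochromatic, by the choice of $F_e$. Any other edge has a vertex with list $[r]$. If it were monochromatic, its color would lie in $[r]$, and then it would be monochromatic under $\sigma$ too. This proves part 1), and part 2) for $r\le k^{1/4}$.

\medskip
\textbf{Many colors: $r>k^{1/4}$.} We use the two-stage procedure of Kahn (see \cite{Alon}) and of Krivelevich and Vu \cite{KV}. We may assume $\varepsilon<1/2$. Let $j=\lceil r^{1-\varepsilon/20}\rceil$, and assume the conclusions of Lemma \ref{indep} and of Lemma \ref{sparse} for ${\cal Q}=\{1/j\}$. Since $\kappa\ge r^{-50/k}$, we have $\kappa j/r\ge r^{-\varepsilon/10}$.

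As long as some color belongs to the lists of more than $\kappa jn/r$ uncolored vertices, use it on an independent set among them given by Lemma \ref{indep}, and delete it from all lists. After $r-j$ such steps the number of uncolored vertices would be at most
$$
\Big(j-\frac{\varepsilon(r-j)}{10k}\Big)\frac nr\le\frac{\kappa jn}r,
$$
because $j(1-\kappa)\le50j\ln r/k\le\varepsilon(r-j)/(10k)$. So there are at most $r-j$ steps. Every uncolored vertex keeps at least $j$ colors, none of which has been used. Lemma \ref{sparse} with $q_c=1/j$ completes the coloring. Theorem \ref{main} is proved.

\section{Proof of Theorem \ref{resil}}

We place a weight on the proper colorings. Each family $F_e$ is then encoded by a function with no low-degree Fourier terms. A single second moment estimate shows that products of such functions have negligible averages, for all choices of edges and patterns at once. Inclusion--exclusion finishes the proof.

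Choosing weights to cancel Fourier terms in a second moment is an idea of Achlioptas and Peres \cite{AP}. The role of degree two in the variance is analyzed in \cite{DSS}, and the overlap matrices below are those of \cite{AN,DFG}.

\subsection{The Poisson model}

In this section
$$
\varepsilon=e^{-k/40},\qquad \xi=e^{-k/10},\qquad \mu=r^{1-k},\qquad t=\lceil k/4\rceil,\qquad m=(1-\varepsilon)d_rn.
$$
By adding fewer than $r$ vertices we may assume that $r$ divides $n$. Let $\Pi$ consist of a Poisson number, with mean $m$, of independent uniform points of $[n]^k$. A given $k$-set is the underlying set of some point with probability $1-\exp(-mk!/n^k)\ge p$, independently of other $k$-sets. So we can couple the models in such a way that every edge of $H(n,k,p)$ is represented by a point of $\Pi$. It suffices to prove the theorem for $\Pi$. A coloring $\sigma$ assigns to $e\in\Pi$ the word $\sigma(e)\in[r]^k$, and patterns become words.

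We use two standard formulas for Poisson processes (see \cite{LP}):
\begin{equation}\label{poisson}
\EE\prod_{e\in\Pi}g(e)=e^{m(\EE g(e_1)-1)},\qquad
\EE\sum_{T\subseteq\Pi,\,|T|=j}G(T,\Pi\setminus T)=\frac{m^j}{j!}\,\EE\, G(\{e_1,\dots,e_j\},\Pi),
\end{equation}
where $e_1,e_2,\dots$ are uniform points, independent of each other and of $\Pi$.

Give $[r]^k$ the uniform probability measure. Its space of real functions is the orthogonal sum of the spaces ${\cal V}_S$, $S\subseteq[k]$, where ${\cal V}_S$ is spanned by the products $\prod_{i\in S}g_i(x_i)$ with all $g_i$ of mean zero. We call $|S|$ the \emph{level} of ${\cal V}_S$. Let $\cal H$ be the sum of the spaces of level at least $t$. The orthogonal projection onto $\cal H$ has the kernel
$$
\Gamma(x,y)=\sum_{|S|\ge t}\ \prod_{i\in S}\big(r\,I\{x_i=y_i\}-1\big).
$$

\subsection{Two functions on words}

\begin{lemma}\label{weight}
There is a function $f$ on $[r]^k$ such that $f=0$ on constant words, $|f-1|\le k^3\mu$ on all other words, and $f-1$ has no components of levels $0,1,2$.
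\end{lemma}

\begin{proof}
Let $M$ be the indicator of the constant words, so that $\EE M=\mu$. Let $P(x)=\sum_{i<j}(I\{x_i=x_j\}-1/r)$ and $w=\EE P^2=\binom k2(r-1)/r^2$. On constant words $P=rw$. Put
$$
\lambda=\frac{\mu r}{1-\mu r^2w},\qquad f=\frac{(1-M)(1+\lambda P)}{1-\mu-\lambda\mu rw}.
$$
Direct calculation gives $\EE f=1$ and $\EE fP=0$. The bound on $|f-1|$ follows from $|\lambda P|\le\mu rk^2$. The function $f$ is invariant under permutations of colors and of coordinates. Hence its level 1 component vanishes and its level 2 component is a multiple of $P$. This multiple is zero because $\EE fP=0$.
\end{proof}

\begin{lemma}\label{pattern}
For every set $F$ of at most $r$ nonconstant words there is $\Delta\in\cal H$ such that $\Delta=f$ on $F$ and $|\Delta|\le\xi f$ outside $F$. In particular, $|\Delta|\le2$.
\end{lemma}

\begin{proof}
Choose a set $J_0$ of at most $2r$ coordinates on which the words of $F$ and the $r$ constant words are all different. Let $J=[k]\setminus J_0$ and $l=|J|\ge0.99k$. Let $\Lambda$ be the kernel of the projection onto levels below $t$ for functions on $[r]^J$. It is positive semidefinite, and all its diagonal entries equal $\beta r^l$, where by Hoeffding's inequality
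$$
\beta=r^{-l}\sum_{i<t}\binom li(r-1)^i=\PP\big(Bin(l,1-1/r)<t\big)\le e^{-k/9}.
$$
So $|\Lambda|\le\beta r^l$ everywhere. For $a\in F$ define
$$
\delta_a(x)=I\{x_{J_0}=a_{J_0}\}\,\frac{I\{x_J=a_J\}-r^{-l}\Lambda(a_J,x_J)}{1-\beta}.
$$
The second factor has only levels at least $t$, and the first depends on other coordinates. Hence $\delta_a\in\cal H$. Moreover $\delta_a(a)=1$, and $|\delta_a(x)|\le2\beta$ for $x\ne a$. The supports of the $\delta_a$ are disjoint and contain no constant word. Since $1/2\le f\le2$ on nonconstant words and $8\beta\le\xi$, the function $\Delta=\sum_{a\in F}f(a)\delta_a$ is as required.
\end{proof}

\subsection{The second moment}

From now on $\sigma$ and $\tau$ are independent uniformly random colorings with all color classes of size $n/r$. Their \emph{overlap matrix}
$$
Q_{ab}=\frac rn\,|\sigma^{-1}(a)\cap\tau^{-1}(b)|
$$
is doubly stochastic. Put
$$
D=\frac1r\sum_{a,b}Q_{ab}\ln(rQ_{ab}),\qquad \omega^2=\sum_{a,b}\Big(Q_{ab}-\frac1r\Big)^2.
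$$
The inequality $x\ln x-x+1\ge(x-1)^2/(2r)$, valid on $[0,r]$, gives $\omega^2\le2rD$. By the usual entropy bounds for multinomial coefficients, a given matrix occurs with probability at most $(n+1)^{2r}e^{-nD}$. There are at most $(n+1)^{r^2}$ matrices, so for every $g\ge0$
\begin{equation}\label{types}
\EE_{\sigma,\tau}\,g(Q)\le(n+1)^{2r^2}\max_Q e^{-nD}g(Q).
\end{equation}

For a uniform point $e\in[n]^k$, the coordinates of the pair $(\sigma(e),\tau(e))$ are independent with distribution $Q/r$. Define
$$
K=K(Q)=\EE_e\big[(f(\sigma(e))-1)(f(\tau(e))-1)\big].
$$

\begin{lemma}\label{overlap}
For every $Q$ we have $mK\le2n\,\omega^3\ln r$ and $mK\le(1-\varepsilon/2)nD$.
\end{lemma}

\begin{proof}
On functions of mean zero, $Q$ has operator norm at most $\min(1,\omega)$. The function $f-1$ has only levels at least 3, and $\|f-1\|^2\le2\mu$. Thus $K\le2\mu\omega^3$. Since $m\mu\le n\ln r$, the first bound follows. If $\omega\le1/(8r\ln r)$, it gives $mK\le n\omega^2/(4r)\le nD/2$. For the second bound we may therefore assume that
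$$
D\ge\frac1{128r^3\ln^2r}\ge\frac1k.
$$

We claim that every probability vector $(q_1,\dots,q_r)$, with entropy $h$, satisfies
\begin{equation}\label{row}
\ln r\sum_bq_b^k\le\ln r-h+e^{-k/6}.
\end{equation}
Let $1-x$ be its largest entry. Then $\sum q_b^k\le(1-x)^{k-1}$ and $h\le x\ln(er/x)$. Write $g=(1-(1-x)^{k-1})\ln r$; it suffices to show $h\le g+e^{-k/6}$.
\begin{itemize}
\item If $x\le e^{-k/5}$, then $h\le e^{-k/6}$.
\item If $e^{-k/5}<x\le1/k$, then $g\ge0.4(k-1)x\ge x(1+\ln r+k/5)\ge h$.
\item If $1/k<x\le k^{-1/2}$, then $g\ge0.4\ge h$.
\item If $k^{-1/2}<x\le1/4$, then $\ln r-g\le1/8\le\ln r-h$, the last step by Pinsker's inequality.
\item If $x>1/4$, then $\ln r-g\le e^{-k/6}$, and $h\le\ln r$.
\end{itemize}
This proves (\ref{row}).

By Lemma \ref{weight}, $|f-1+M|\le k^3\mu$ everywhere, so $K\le r^{-k}\sum_{a,b}Q_{ab}^k+3k^6\mu^2$. Averaging (\ref{row}) over the rows of $Q$, we get
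$$
\frac{mK}n\le(1-\varepsilon)\frac{\ln r}r\sum_{a,b}Q_{ab}^k+3k^6\mu\ln r\le(1-\varepsilon)D+2e^{-k/6}\le\Big(1-\frac\varepsilon2\Big)D.\qedhere
$$
\end{proof}

Consider the weighted count of proper colorings
$$
Z=\EE_\sigma\prod_{e\in\Pi}f(\sigma(e)).
$$
By (\ref{poisson}), $\EE Z=1$ and $\EE Z^2=\EE_{\sigma,\tau}e^{mK}$. If $D\le n^{-3/4}$, then $mK\le O(n^{-1/8})$ by the first bound of Lemma \ref{overlap}. By the second bound and (\ref{types}), all other matrices contribute at most $(n+1)^{2r^2}\exp(-\varepsilon n^{1/4}/2)$. Hence $\EE Z^2\le1+o(1)$, and by Chebyshev's inequality
\begin{equation}\label{Z}
\mbox{w.h.p. }\ Z\ge1/2.
\end{equation}

\subsection{Correlations of high level}

For $T\subseteq\Pi$ let
$$
A_T=\sup\Big|\EE_\sigma\prod_{e\in\Pi\setminus T}f(\sigma(e))\prod_{e\in T}\Delta_e(\sigma(e))\Big|,
$$
where the supremum is over all $\Delta_e\in\cal H$ with $\|\Delta_e\|\le1$. These numbers depend only on $\Pi$ and $T$, and not on the choices of the adversary. Fix an odd integer $u$ with $30\xi n\le u\le31\xi n$.

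\begin{lemma}\label{corr}
W.h.p. $\displaystyle\sum_{T\subseteq\Pi,\ 1\le|T|\le u}4^{|T|}A_T\le\frac14$.
\end{lemma}

\begin{proof}
For $\Delta\in\cal H$ we have $\Delta(x)=\langle\Delta,\Gamma(x,\cdot)\rangle$, and $\langle\Gamma(x,\cdot),\Gamma(y,\cdot)\rangle=\Gamma(x,y)$. So the expression inside the absolute value is the inner product of $\bigotimes_{e\in T}\Delta_e$ with the vector
$$
\EE_\sigma\prod_{e\in\Pi\setminus T}f(\sigma(e))\bigotimes_{e\in T}\Gamma(\sigma(e),\cdot).
$$
The Cauchy--Schwarz inequality yields
$$
A_T^2\le\EE_{\sigma,\tau}\prod_{e\in\Pi\setminus T}f(\sigma(e))f(\tau(e))\prod_{e\in T}\Gamma(\sigma(e),\tau(e)).
$$
Put $\gamma=\EE_e\Gamma(\sigma(e),\tau(e))$. By (\ref{poisson}) and Jensen's inequality,
\begin{equation}\label{mecke}
\EE\sum_{|T|=j}A_T\le\Big(\frac{em}j\Big)^j\big(\EE_{\sigma,\tau}\,e^{mK}|\gamma|^j\big)^{1/2}.
\end{equation}

We have $\gamma=\sum_{i\ge t}\binom kiy^i$, where $y=\operatorname{tr}Q-1$. Since $|y|\le r$ and $y^2\le r\omega^2\le2r^2D$,
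$$
|\gamma|\le(2r)^k(2r^2D)^{t/2}.
$$
Let $1\le j\le u$ and $z=j/n$. Then $z\le e^{-k/11}$, and so $r^2k/\varepsilon\le z^{-1/2}$. By (\ref{types}) and Lemma \ref{overlap},
\begin{align*}
\EE_{\sigma,\tau}\,e^{mK}|\gamma|^j&\le(n+1)^{2r^2}(2r)^{kj}\max_{D\ge0}\,e^{-\varepsilon nD/2}(2r^2D)^{tj/2}\\
&\le(n+1)^{2r^2}(2r)^{kj}\Big(\frac{r^2kz}\varepsilon\Big)^{tj/2}\le(n+1)^{2r^2}\big((2r)^kz^{t/4}\big)^j.
\end{align*}
Substitute this in (\ref{mecke}) and use $m\le r^kn$:
$$
4^j\,\EE\sum_{|T|=j}A_T\le(n+1)^{r^2}\big(4e\,r^k(2r)^{k/2}z^{k/32-1}\big)^j\le(n+1)^{r^2}z^{kj/40}.
$$
The last step holds because $z^{k/160-1}\le e^{-k^2/2000}$, while $4e\,r^k(2r)^{k/2}=e^{O(k\ln k)}$. Finally, $z^j\le1/n$ for $1\le j\le n/e$. So the expectation of the whole sum is at most $n(n+1)^{r^2}n^{-k/40}$. This tends to 0 since $r^2\le\sqrt k$, and Markov's inequality completes the proof.
\end{proof}

\subsection{The completion of the proof of Theorem \ref{resil}}

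Fix $\Pi$ satisfying (\ref{Z}) and the conclusion of Lemma \ref{corr}. The rest of the argument is deterministic. Take any $X\subseteq\Pi$ with $s=|X|\le n$ and any families $F_e$. Constant words are avoided by every proper coloring, so we discard them from the $F_e$. Let $\Delta_e$ be the function that Lemma \ref{pattern} gives for $F_e$.

The formula
$$
\nu(g)=\EE_\sigma\Big[g(\sigma)\prod_{e\in\Pi}f(\sigma(e))\Big]
$$
defines a nonnegative measure of total mass $Z$, supported on proper colorings. On its support put $x_e=\Delta_e(\sigma(e))/f(\sigma(e))$ for $e\in X$. Then $x_e=1$ if $\sigma(e)\in F_e$, and $|x_e|\le\xi$ otherwise. Since $\Delta_e$ vanishes wherever $f$ does, and $\|\Delta_e\|\le2$,
\begin{equation}\label{xT}
\Big|\nu\Big(\prod_{e\in T}x_e\Big)\Big|\le2^{|T|}A_T\qquad\mbox{for all }T\subseteq X.
\end{equation}

Let $\theta=\xi/(1+\xi)$ and $y_e=\theta+(1-\theta)x_e$. Then $y_e\in[0,1]$, and $y_e=1$ when $\sigma(e)\in F_e$. It is therefore enough to show that $\nu\big(\prod_{e\in X}(1-y_e)\big)>0$. As $u$ is odd, the Bonferroni inequality for independent events with probabilities $y_e$ gives
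$$
\prod_{e\in X}(1-y_e)\ge\sum_{R\subseteq X,\,|R|\le u}(-1)^{|R|}\prod_{e\in R}y_e=\sum_{T\subseteq X,\,|T|\le u}(-1)^{|T|}c_{|T|}\prod_{e\in T}x_e,
$$
where
$$
c_j=(1-\theta)^j\sum_{i=0}^{u-j}\binom{s-j}i(-\theta)^i.
$$

Note that $(1-\theta)^s\ge e^{-\xi n}$. If $j\le u/2$, the sum in $c_j$ differs from $(1-\theta)^{s-j}$ by at most
$$
\binom{s-j}{u-j+1}\theta^{u-j+1}\le\Big(\frac e{15}\Big)^{15\xi n}\le e^{-25\xi n}.
$$
Hence $c_j=(1+o(1))(1-\theta)^s$, uniformly in $s$ and $j$. If $j>u/2\ge15\xi n$, then $|c_j|\le(1+\theta)^s\le e^{\xi n}\le2^j(1-\theta)^s$. So $|c_j|\le2^j(1-\theta)^s$ for all $j\ge1$. By (\ref{Z}), (\ref{xT}) and Lemma \ref{corr},
$$
\nu\Big(\prod_{e\in X}(1-y_e)\Big)\ge(1-\theta)^s\Big((1-o(1))Z-\sum_{1\le|T|\le u}4^{|T|}A_T\Big)>0.
$$
Theorem \ref{resil} is proved.

\section{Proofs of the auxiliary lemmas}

\subsection{Proof of Lemma \ref{sparse}}

Put $\eta=r^{-k/4}$. We first show that w.h.p. $H(n,k,p)$ has two properties.
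\begin{enumerate}
\item[(P1)] Every set of $s\le n/(100r^4)$ vertices contains at most $3s/(2k)$ edges.
\item[(P2)] For all $q\in\cal Q$ and all $B\subseteq S\subseteq[n]$,
$$
Y(q,B,S):=\sum_{e\subseteq S}\min\big(q^{|e\setminus B|},\eta\big)\le3dn\Big(\frac{q|S|+|B|}n\Big)^k+200r^4\eta|S|,
$$
where the sum is over the edges inside $S$.
\end{enumerate}

Write $z=s/n$. An $s$-set contains at most $r^kz^{k-1}s$ edges in expectation. So the probability that (P1) fails for a given $s$ is at most
$$
(e/z)^s\big(ekr^kz^{k-1}\big)^{3s/(2k)}\le\big(4r^{3/2}z^{0.49}\big)^s.
$$
The base is below $1/2$, and it tends to 0 for each fixed $s$. Hence the sum over $s$ tends to 0.

For $|S|\le n/(100r^4)$, (P2) follows from (P1). For larger $S$, note that $Y=Y(q,B,S)$ is a sum of independent variables with values in $[0,\eta]$, and $\EE Y\le p(q|S|+|B|)^k/k!$. From $\EE e^{Y/\eta}\le\exp((e-1)\EE Y/\eta)$ we get $\PP(Y\ge2\EE Y+2\eta n)\le e^{-2n}$. There are only $3^n$ pairs $(B,S)$, and (P2) follows.

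\medskip
Now take $U$, lists and weights as in the lemma, and consider only edges inside $U$. For $B\subseteq U$ put
$$
w_B(e)=\sum_{c:\ e\subseteq S_c}q_c^{|e\setminus B|}.
$$
Starting from $B=\emptyset$, repeat the following steps while one of them applies.
\begin{enumerate}
\item If an edge $e\not\subseteq B$ has $|e\cap B|\ge k/2$, add its vertices to $B$.
\item If there is no such edge, but some $v\in U\setminus B$ has $\sum_{e\ni v}w_B(e)>1/(4k)$, add $v$ to $B$.
\end{enumerate}

We claim that $|B|$ stays below $\beta n$, where $\beta=(kr)^{-5}$. Otherwise stop at the first set $B^*$ with $|B^*|\ge\beta n$, so that $|B^*|\le2\beta n$. By (P1) there were at most $3|B^*|/(2k)$ steps of the first kind, each adding at most $k/2$ vertices. Hence there were at least $\beta n/4$ steps of the second kind. At such a step every edge through $v$ has $|e\setminus B|>k/2$, so $q_c^{|e\setminus B|}\le\min(q_c^{|e\setminus B^*|},\eta)$. Each edge takes part in at most $k$ of these steps. Therefore
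\begin{equation}\label{lowerY}
\sum_cY(q_c,B^*\cap S_c,S_c)\ge\frac{\beta n}{16k^2}=\frac n{16k^7r^5}.
\end{equation}

On the other hand, let $z_c=(q_c|S_c|+|B^*\cap S_c|)/n$. Then $z_c\le\kappa/r+2\beta\le(1+1/k)\kappa/r$, whence
$$
dz_c^{k-1}\le e\,\kappa^{k-1}\ln r\le e\,(kr)^{-9}\ln r.
$$
Also $\sum_c|S_c|\le rn$, so $\sum_cz_c\le2r$. By (P2) the sum in (\ref{lowerY}) is at most
$$
17r^2(kr)^{-9}n+200r^{5-k/4}n.
$$
For large $k$ and every $r\ge2$ this contradicts (\ref{lowerY}). The claim is proved.

\medskip
Let $B$ be the final set. By (P1), every nonempty subset of $B$ induces a hypergraph of average degree at most $3/2$, which thus has a vertex of degree at most one. All lists have at least two colors, so $B$ can be properly colored from its lists by induction. Fix such a coloring.

Color the vertices of $U\setminus B$ independently, choosing $c\in L(v)$ with probability proportional to $q_c$, and hence at most $q_c$. An edge $e\not\subseteq B$ becomes monochromatic with probability at most $w_B(e)$. Since step 2 no longer applies, the sum of these probabilities over all edges meeting $e\setminus B$, including $e$ itself, is at most $1/4$. Under this condition the Local Lemma (see \cite{AS}) shows that with positive probability no edge is monochromatic. Lemma \ref{sparse} is proved.

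\subsection{Proof of Lemma \ref{indep}}

For a single set we combine the second moment with concentration, following Frieze \cite{Frieze}. We then amplify the bound by averaging over subsets, as Wang and Zeng \cite{WZ} do for graphs. Put
$$
\ell=\Big\lceil\Big(1+\frac\varepsilon{5k}\Big)\frac nr\Big\rceil,\qquad b=\lfloor r^{1-\varepsilon/4}\rfloor,\qquad s=b\ell\le2r^{-\varepsilon/4}n.
$$
Fix a set $S$ of $s$ vertices. Let $N$ be the number of its independent $\ell$-subsets, and let $\alpha$ be the largest size of an independent subset of $S$.

Two random $\ell$-subsets of $S$ share exactly $i=x\ell$ vertices with a probability $\pi_i\le(e/(bx))^{x\ell}$. Since $d(\ell/n)^{k-1}\le(1-\varepsilon)e^{\varepsilon/5}\ln r$, we have
$$
\frac{\EE N^2}{(\EE N)^2}=\sum_i\pi_i(1-p)^{-\binom ik}\le\sum_i\pi_i\exp\big((1-\varepsilon/2)\,\ell x^k\ln r\big).
$$
For $x\ge1/2$ we have $\ln(bx/e)\ge(1-\varepsilon/2)\ln r$. For $b^{-1/2}\le x\le1/2$ we have $\ln(bx/e)\ge\frac14\ln r\ge x^{k-1}\ln r$. So every term with $x\ge b^{-1/2}$ is at most 1. The other terms add up to at most $\exp(\ell b^{-k/2}\ln r)$. Consequently,
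$$
\PP(\alpha\ge\ell)\ge\exp(-nr^{-k/4}).
$$

Changing the edges through one vertex changes $\alpha$ by at most 1. By McDiarmid's inequality \cite{McD}, $\alpha$ deviates from its mean by at least $y$ in a given direction with probability at most $e^{-2y^2/n}$. Thus $\EE\alpha\ge\ell-nr^{-k/8}$. Using the inequality again, together with $k<r^4$, we obtain
\begin{equation}\label{oneset}
\PP\Big(\alpha<\Big(1+\frac\varepsilon{10k}\Big)\frac nr\Big)\le\exp\Big(-\frac{\varepsilon^2n}{200k^2r^2}\Big)\le\exp(-nr^{-11}).
\end{equation}

Finner's inequality \cite{Finner} states that if events ${\cal A}_i$ are determined by independent random variables, and each variable is used by at most $q$ of the events, then $\PP(\bigcap_i{\cal A}_i)\le\prod_i\PP({\cal A}_i)^{1/q}$. Take a set of $g\ge r^{-\varepsilon/10}n$ vertices, and apply this to the events in (\ref{oneset}) for all its $s$-subsets. There are $\binom gs$ events, and each potential edge is used by $\binom{g-k}{s-k}$ of them. The ratio of these numbers is
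$$
\binom gk\Big/\binom sk\ge(g/s)^k\ge r^{\varepsilon k/10}\ge r^{11}.
$$
So the $g$-set has no independent subset of the required size with probability at most $e^{-n}$. A union bound over at most $2^n$ sets proves Lemma \ref{indep}.

\end{document}
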